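# Cluster-tilted algebras from surfaces: a proof by one flip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Brüstle, Charbonneau-Jodoin and Plamondon proved that the gentle algebra of a triangulated unpunctured surface is cluster-tilted exactly when the surface is a disc or an annulus, and that all cluster-tilted algebras of types $\mathbb A$ and $\widetilde{\mathbb A}$ arise in this way. We give a short proof from the basic properties of cluster categories. Its core is one computation with a $2\times2$ matrix, which replaces the mutation theory of quivers with potential.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $S$ be a compact connected oriented surface, and let $M\subset\partial S$ be a nonempty finite set meeting every boundary component. Let $\Gamma$ be a triangulation of $(S,M)$. Its edges are boundary segments and internal arcs, which we simply call *arcs*. We assume that $\Gamma$ has at least one arc. A triangle is *internal* if its three sides are arcs.

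The quiver $Q(\Gamma)$ has the arcs as vertices. It has one arrow for each corner of a triangle between two arcs, directed clockwise about the marked point. The algebra $A(\Gamma)$ is $kQ(\Gamma)$ modulo the products of two consecutive corners of an internal triangle.

A quiver has *type $\mathbb A$* if it is an orientation of a path, and *type $\widetilde{\mathbb A}$* if it is an acyclic orientation of a cycle. The *relation-extension* of a tilted algebra $C$ is $C\ltimes\operatorname{Ext}^2_C(DC,C)$, where $D=\operatorname{Hom}_k(-,k)$.

**Theorem** ([ABCP, Theorem 1.1]). *The following are equivalent.*

1. *$A(\Gamma)$ is cluster-tilted.*
2. *$A(\Gamma)$ is cluster-tilted of type $\mathbb A$ or $\widetilde{\mathbb A}$.*
3. *$A(\Gamma)$ is the relation-extension of a tilted algebra of type $\mathbb A$ or $\widetilde{\mathbb A}$.*
4. *$S$ is a disc or an annulus.*

*Moreover, every cluster-tilted algebra of type $\mathbb A$ (respectively $\widetilde{\mathbb A}$) is isomorphic to $A(\Gamma)$ for a triangulation $\Gamma$ of a disc (respectively an annulus).*

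### Previous proofs

The disc case goes back to Caldero, Chapoton and Schiffler [CCS]; see also [BV]. In [ABCP], the relations in types $\mathbb A$ and $\widetilde{\mathbb A}$ are found by computing $\operatorname{Ext}^2_C(DC,C)$ from the classification of tilted algebras of these types. The passage to surfaces then uses:

- mutation of quivers with potential [DWZ] and its compatibility with flips [La];
- connectedness of the flip graph [Hat];
- the recovery of a surface from a block decomposition of its quiver [FST].

The shortest route I know through the literature avoids the $\operatorname{Ext}^2$ computation. It combines [La] with the theorem of Buan, Iyama, Reiten and Smith [BIRS] comparing mutation of potentials with mutation of cluster-tilting objects. One can instead combine [La] with the results on Ginzburg dg algebras in [Am, KY], as in [BZ]. In both cases the difficult step, controlling the relations under mutation, is carried out by those general theorems.

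### What is new

The contribution is a direct proof of that step (Lemma 2), with no case distinction between surfaces or between local configurations. The resulting proof of the theorem uses none of the results just listed. It needs no potentials, dg algebras or string modules, and not even the quiver mutation rule.

Propagating an isomorphism along flips is the strategy of [ABCP, §4.1]. Reading arrows and relations from exchange triangles is an idea used in [BMR, BIRS]. The equivalence of (2) and (3) is a general fact from [ABS], whose short proof we recall.

### What we use

Paths and morphisms are composed from left to right, and modules are left modules.

For a finite acyclic quiver $\Delta$, let $\mathcal C=\mathcal C_\Delta=D^b(k\Delta)/\tau^{-1}[1]$ be its cluster category. It is Hom-finite, Krull–Schmidt and triangulated [BMRRT, Ke]. A basic object $T$ is *cluster-tilting* if it is maximal with $\mathcal C(T,T[1])=0$. The algebra $\operatorname{End}(T)$ is then *cluster-tilted of type $\Delta$*. We use three foundational facts.

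**(C1)** $\dim\mathcal C(X,Y[1])=\dim\mathcal C(Y,X[1])$ for all $X,Y$ [BMRRT, Proposition 1.7].

**(C2)** Let $T=U\oplus X$ be cluster-tilting, with $X$ indecomposable. There is a unique indecomposable $Y\not\cong X$ such that $U\oplus Y$ is cluster-tilting; this object is the *mutation* of $T$ at $X$. There are triangles
$$X\xrightarrow{f}B\to Y\to X[1],\qquad Y\to B'\xrightarrow{g}X\to Y[1],$$
where $f$ is a minimal left and $g$ a minimal right $\operatorname{add}U$-approximation [BMRRT, §§5–6].

**(C3)** The object $k\Delta$ is cluster-tilting, with endomorphism algebra $k\Delta$. Any two cluster-tilting objects are connected by mutations [BMRRT, Proposition 1.7 and §3].

## 2. Angles

The three sides of a triangle of $\Gamma$ are distinct. Indeed, since $S$ is oriented, identifying two of them would make their common vertex an interior point. So every arc lies in two different triangles and can be flipped.

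We recall the standard basis of $A(\Gamma)$. Each marked point is on the boundary, so the ends of arcs at that point are linearly ordered clockwise. An *angle* is a turn from one of these ends to a later one. We identify it with the path formed by the corners it sweeps.

Consider two composable arrows $u\to v\to w$. If they lie in the same triangle, that triangle is internal and their product is zero. Otherwise they lie on opposite sides of $v$, at the same end of $v$, and form an angle. Hence:

> The trivial paths and the angles form a basis of $A(\Gamma)$.

In particular, $A=A(\Gamma)$ is finite-dimensional, and its radical $J$ is spanned by the angles. Write $A(u,v)$ and $J(u,v)$ for the parts spanned by paths from $u$ to $v$, and extend this notation to direct sums of arcs using matrices.

**Convention.** A boundary segment counts as the zero object, and a corner adjacent to one counts as the zero morphism.

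Fix an arc $e$, and label the sides and corners of its two triangles by
$$e\xrightarrow{\alpha_i}a_i\xrightarrow{\beta_i}b_i\xrightarrow{\gamma_i}e\qquad(i=1,2).$$
The two triangles may share further sides, but the six corners are distinct. Put $a=a_1\oplus a_2$ and $b=b_1\oplus b_2$. We obtain a complex $e\xrightarrow{\alpha}a\xrightarrow{\beta}b\xrightarrow{\gamma}e$, where
$$\alpha=\begin{pmatrix}\alpha_1&\alpha_2\end{pmatrix},\qquad
\beta=\begin{pmatrix}\beta_1&0\\0&\beta_2\end{pmatrix},\qquad
\gamma=\begin{pmatrix}\gamma_1\\ \gamma_2\end{pmatrix}.$$

**Lemma 1.** *For every arc $v$, the following sequences are exact:*
$$A(v,a)\xrightarrow{\cdot\beta}A(v,b)\xrightarrow{\cdot\gamma}J(v,e)\to0,$$
$$A(b,v)\xrightarrow{\beta\cdot}A(a,v)\xrightarrow{\alpha\cdot}J(e,v)\to0.$$

*Proof.* Every angle ending at $e$ is uniquely of the form $p\gamma_i$, with $p$ a basis path ending at $b_i$. For a basis path $p$ ending at $b_i$, we have $p\gamma_i=0$ exactly when the last arrow of $p$ is $\beta_i$. This proves exactness of the first sequence. The second is dual. ∎

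## 3. One flip

**Lemma 2.** *Let $T\in\mathcal C$ be cluster-tilting, with an isomorphism $A(\Gamma)\cong\operatorname{End}(T)$. Let $\Gamma'$ be the flip of $\Gamma$ at an arc $e$, and let $T'$ be the mutation of $T$ at the corresponding summand. Then $A(\Gamma')\cong\operatorname{End}(T')$.*

*Proof.* Use the isomorphism to identify arcs with the indecomposable summands of $T$, and paths with morphisms. Write $T=U\oplus e$ and $T'=U\oplus Y$. Then $a,b\in\operatorname{add}U$.

By Lemma 1, $\gamma$ is a right $\operatorname{add}U$-approximation. It is minimal: if $\theta\gamma=\gamma$, then $1-\theta$ factors through the radical morphism $\beta$, so $\theta$ is invertible. Dually, $\alpha$ is a minimal left approximation. Thus (C2) gives triangles
$$e\xrightarrow{\alpha}a\xrightarrow{r}Y\to e[1],\qquad
Y\xrightarrow{s}b\xrightarrow{\gamma}e\to Y[1].$$

**Step 1: we may assume that $rs=\beta$.**

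The $2\times2$ matrix $rs\in A(a,b)$ satisfies $\alpha(rs)=0$ and $(rs)\gamma=0$. By Lemma 1, every path occurring in its $(i,j)$ entry begins with $\beta_i$ and ends with $\beta_j$. Such a path is either $\beta_i$ itself, with $i=j$, or has the form $\beta_ip\beta_j$. Therefore
$$rs=(\lambda+\beta\psi)\beta$$
for some $\psi\in A(b,a)$ and $\lambda=\operatorname{diag}(\lambda_1,\lambda_2)$ with $\lambda_i\in k$. If $\beta_i=0$, we choose $\lambda_i=1$.

Since $\beta\gamma=0$, the morphism $\beta$ factors through $s$. Since $\mathcal C(a,e[1])=0$, every morphism $a\to Y$ factors through $r$. Hence $\beta=\chi rs$ for some $\chi\in A(a,a)$. If $\lambda_i$ were zero, the $i$-th column of $rs$, and so that of $\beta$, would lie in $J^2$. This is impossible, because $\beta_i$ would be an arrow.

So $\lambda$ is invertible, and hence so is $\varphi=\lambda+\beta\psi$. Replace $(\alpha,r)$ by $(\alpha\varphi,\varphi^{-1}r)$. This gives an isomorphic triangle, and $\varphi^{-1}rs=\beta$. Since $\alpha\beta=0$, we have
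$$\alpha\varphi=\begin{pmatrix}\lambda_1\alpha_1&\lambda_2\alpha_2\end{pmatrix}.$$
Rescaling the arrows $\alpha_i$ is an automorphism of $A(\Gamma)$, because its relations are paths. We absorb this automorphism into the identification $A(\Gamma)\cong\operatorname{End}(T)$. We now have
$$\alpha r=0,\qquad s\gamma=0,\qquad rs=\beta.\tag{3.1}$$

**Step 2: a homomorphism $\Phi\colon A(\Gamma')\to\operatorname{End}(T')$.**

Let $e'$ be the new arc.

```
         •                    •
     a1 /|\ b2            a1 / \ b2
       / | \                /   \
      •  e  •      →       •--e'-•
       \ | /                \   /
     b1 \|/ a2            b1 \ / a2
         •                    •
```

Label the corners of the two new triangles by
$$e'\xrightarrow{\sigma_i}b_i\xrightarrow{\delta_i}a_j\xrightarrow{\rho_j}e'\qquad(\{i,j\}=\{1,2\}).$$
On the surface, removing $e$ merges $\gamma_i$ and $\alpha_j$ into $\delta_i$, and inserting $e'$ splits $\beta_i$ into $\rho_i$ and $\sigma_i$. Put
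$$\sigma=\begin{pmatrix}\sigma_1&\sigma_2\end{pmatrix},\qquad
\delta=\begin{pmatrix}0&\delta_1\\ \delta_2&0\end{pmatrix},\qquad
\rho=\begin{pmatrix}\rho_1\\ \rho_2\end{pmatrix}.$$
Noting that $\gamma\alpha$ has zero diagonal, define
$$\Phi(e')=Y,\qquad\Phi(\sigma)=s,\qquad\Phi(\delta)=\gamma\alpha,\qquad\Phi(\rho)=r,$$
and let $\Phi$ fix all other arcs and arrows.

The relations of the two new triangles say that $\sigma\delta=0$, that $\delta\rho=0$, and that $\rho\sigma$ is diagonal. Their images hold by (3.1). All other relations are unchanged, so $\Phi$ is well defined.

**Step 3: $\Phi$ is bijective.**

Write $A'=A(\Gamma')$, with radical $J'$. We check bijectivity on each space $A'(u,v)$.

*Between old arcs.* For $u,v\ne e'$, the angles from $u$ to $v$ are the same in $\Gamma'$ as in $\Gamma$. Since $\Phi(\rho_i\sigma_i)=\beta_i$ and $\Phi(\delta_i)=\gamma_i\alpha_j$, the map $\Phi$ sends each such angle to itself. So it is bijective on $A'(u,v)$.

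*From $e'$ to an old arc $v$.* Every morphism $e\to v$ factors through $\alpha$, and $\mathcal C(e[-1],v)=0$. The second triangle therefore gives an exact sequence
$$\mathcal C(a,v)\xrightarrow{\gamma\alpha\cdot}\mathcal C(b,v)\xrightarrow{s\cdot}\mathcal C(Y,v)\to0.$$
Lemma 1 for $\Gamma'$ gives an exact sequence
$$A'(a,v)\xrightarrow{\delta\cdot}A'(b,v)\xrightarrow{\sigma\cdot}A'(e',v)\to0.$$
Now $\Phi$ maps the latter sequence to the former and is bijective on the first two terms. It is therefore bijective on the third.

*From any arc $v$ of $\Gamma'$ to $e'$.* Put $V=\Phi(v)$. Since $\mathcal C(V,Y[1])=0$, every morphism $V\to e$ factors through $\gamma$. The first triangle therefore gives an exact sequence
$$\mathcal C(V,b)\xrightarrow{\cdot\gamma\alpha}\mathcal C(V,a)\xrightarrow{\cdot r}\mathcal C(V,Y)\to\mathcal C(V,e[1]).\tag{3.2}$$
Compare this with the exact sequence
$$A'(v,b)\xrightarrow{\cdot\delta}A'(v,a)\xrightarrow{\cdot\rho}J'(v,e')\to0$$
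of Lemma 1. We already know that $\Phi$ is bijective on the first two terms. So it maps $J'(v,e')$ bijectively onto $\mathcal C(V,a)r$.

If $v\ne e'$, then $\mathcal C(V,e[1])=0$ and we are done. If $v=e'$, then (C1), the second triangle and Lemma 1 give
$$\dim\mathcal C(Y,e[1])=\dim\mathcal C(e,Y[1])=\dim\bigl(A(e,e)/A(e,b)\gamma\bigr)=1.$$
The identity of $Y$ does not factor through $a\in\operatorname{add}U$. Hence (3.2) gives $\mathcal C(Y,Y)=k1_Y\oplus\mathcal C(Y,a)r$. This is the bijective image of $A'(e',e')=k1_{e'}\oplus J'(e',e')$. ∎

The arcs of $\Gamma$ correspond bijectively to the indecomposable summands of $T$. We can therefore apply Lemma 2 along any prescribed sequence of flips, and equally along any prescribed sequence of mutations.

## 4. Strips

Call a triangulation a *strip* if it has no internal triangle. For a strip, $A(\Gamma)=kQ(\Gamma)$.

**Lemma 3.**

(a) *If $\Gamma$ is a strip, then either $S$ is a disc and $Q(\Gamma)$ has type $\mathbb A$, or $S$ is an annulus and $Q(\Gamma)$ has type $\widetilde{\mathbb A}$. Every quiver of either type occurs.*

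(b) *Every triangulation of a disc or an annulus can be turned into a strip by flips.*

*Proof.* (a) Each triangle is glued to others along at most two sides. As $S$ is connected, the triangles form an open or a closed chain. An open chain is a disc, and its quiver is an orientation of a path. A closed chain is an annulus, because $S$ is orientable. Its quiver is an orientation of a cycle, and it is acyclic because $kQ(\Gamma)=A(\Gamma)$ is finite-dimensional.

Conversely, given such a quiver, line up one triangle for each arrow. Place its boundary segment on the upper or lower side of the row according to the direction of the arrow. In type $\mathbb A$, add one more triangle at each end; for $\mathbb A_1$, take a square with a diagonal. In type $\widetilde{\mathbb A}$, glue the two ends of the row together. Both directions occur, so the result is an annulus with marked points on both boundary components.

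(b) For a disc, colour one marked point red. For an annulus, colour all marked points on one boundary component red. Colour the remaining marked points blue. Call an arc or triangle *mixed* if it has vertices of both colours, and *pure* otherwise. No triangle has three mixed sides, so a triangulation without pure arcs is a strip.

Suppose there is a pure arc. It separates $S$, and all points of the other colour lie on one side of it. So there is a pure triangle on its other side. As $S$ is connected, there is also a mixed triangle, and some pure triangle shares an arc with a mixed one. This arc is pure, and the two vertices opposite it have different colours. Flipping it reduces the number of pure arcs, and we conclude by induction. ∎

## 5. Proof of the theorem

**(1) ⇒ (4).** Suppose that $A(\Gamma)\cong\operatorname{End}(T)$ with $T$ cluster-tilting in $\mathcal C_\Delta$. By (C3), we can mutate $T$ to $k\Delta$. Lemma 2 gives a triangulation $\Gamma_0$ of the same surface with $A(\Gamma_0)\cong k\Delta$. Its quiver is acyclic, so $\Gamma_0$ has no internal triangle. By Lemma 3(a), $S$ is a disc or an annulus.

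**(4) ⇒ (2).** By Lemma 3, $\Gamma$ is connected by flips to a strip $\Gamma_0$, and $\Delta=Q(\Gamma_0)$ has type $\mathbb A$ or $\widetilde{\mathbb A}$. Start from $A(\Gamma_0)\cong\operatorname{End}_{\mathcal C_\Delta}(k\Delta)$ and apply Lemma 2 along the flips. This gives a cluster-tilting object $T\in\mathcal C_\Delta$ with $A(\Gamma)\cong\operatorname{End}(T)$.

**(2) ⇒ (1)** is trivial.

**The last assertion.** Let $T$ be cluster-tilting in $\mathcal C_\Delta$, with $\Delta$ of type $\mathbb A$ (respectively $\widetilde{\mathbb A}$). By Lemma 3(a), $k\Delta\cong A(\Gamma_0)$ for a triangulation $\Gamma_0$ of a disc (respectively an annulus). By (C3), we can mutate $k\Delta$ to $T$. Lemma 2 gives a triangulation $\Gamma$ of the same surface with $A(\Gamma)\cong\operatorname{End}(T)$.

**(2) ⇔ (3).** We recall the argument of [ABS]. The cluster-tilting objects of $\mathcal C_\Delta$ are exactly the images of the basic tilting modules $N$ over hereditary algebras $H$ derived equivalent to $k\Delta$ [BMRRT, Theorem 3.3]. The quiver of such an $H$ has the same underlying graph as $\Delta$ [Hap].

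Put $C=\operatorname{End}_H(N)$ and $F=\tau^{-1}[1]=\nu^{-1}[2]$, where $\nu$ is the Serre functor. As $H$ is hereditary, $\operatorname{Hom}_{D^b(H)}(N,F^iN)=0$ for $i\ne0,1$. Thus
$$\operatorname{End}_{\mathcal C}(N)=C\ltimes\operatorname{Hom}_{D^b(H)}(N,FN)\cong C\ltimes\operatorname{Hom}_{D^b(H)}(\nu N,N[2]).$$
The tilting equivalence $D^b(H)\simeq D^b(C)$ [Hap] sends $N$ to $C$ and $\nu N$ to $DC$, compatibly with the actions of $C$. Hence
$$\operatorname{End}_{\mathcal C}(N)\cong C\ltimes\operatorname{Ext}^2_C(DC,C).$$
So the cluster-tilted algebras of type $\mathbb A$ or $\widetilde{\mathbb A}$ are exactly the relation-extensions of the tilted algebras of these types. ∎

**Remarks.**

1. The description of paths of length two in Section 2 shows that $A(\Gamma)$ is gentle. We therefore also recover the outcome of the $\operatorname{Ext}^2$ computation in [ABCP, §3.3]: cluster-tilted algebras of types $\mathbb A$ and $\widetilde{\mathbb A}$ are gentle.
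2. Lemma 2 uses only (C1) and (C2). By [IY], it therefore holds for cluster-tilting objects in every Hom-finite Krull–Schmidt 2-Calabi–Yau triangulated category over $k$.
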